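\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\pp}{\mathfrak p}
\newcommand{\zZ}[1]{\Z/#1\Z}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
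\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Cubic torsion by reduction at 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown classified the torsion subgroups of elliptic curves over cubic fields by machine computations on modular curves and their Jacobians. We give a short proof of their theorem in which every step beyond the quoted results can be checked by hand. It rests on one principle: on each relevant modular curve, a cubic point is determined by its reduction modulo $2$ or $3$, even when that prime divides the level. The sporadic curve with a point of order $21$ is accounted for by the splitting of $2$ in $\Q(\zeta_7)$.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, the Mordell--Weil theorem shows that $E(K)_{\tors}$ is finite. One would like to list the groups that arise when $[K:\Q]$ is fixed. The first such list is Mazur's.

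\begin{theorem}[Mazur \cite{Maz77}]\label{thm:mazur}
For $E/\Q$, the group $E(\Q)_{\tors}$ is $\zZ{N}$ with $N\le 10$ or $N=12$, or $\zZ2\oplus\zZ{2n}$ with $n\le4$.
\end{theorem}

The list for quadratic fields is due to Kenku--Momose \cite{KeMo} and Kamienny \cite{Kam}.

\subsection{Statement of the main result}
For cubic fields, two earlier theorems reduce the question to finitely many modular curves.

\begin{theorem}[Parent \cite{Par00,Par03}]\label{thm:parent}
No elliptic curve over a cubic field has a point of prime order greater than $13$.
\end{theorem}

\begin{theorem}[Jeon--Kim--Schweizer \cite{JKS}]\label{thm:jks}
Let $\Phi$ consist of the groups $\zZ N$ with $N=1,\dots,16,18,20$ and $\zZ2\oplus\zZ{2n}$ with $n=1,\dots,7$. Each group in $\Phi$ is the torsion subgroup of infinitely many $\overline\Q$-isomorphism classes of elliptic curves over cubic fields. The curves $X_1(N)$ and $X_1(2,2n)$ attached to groups outside $\Phi$ have no map of degree $3$ to $\PP^1$ over $\Q$.
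\end{theorem}

Najman \cite{Naj16} found a curve whose torsion lies outside $\Phi$. Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown proved that there is no other. We give a new proof of their result.

\begin{thmx}[{\cite[Theorem A]{DEHMZ}}]\label{thm:main}
Let $E$ be an elliptic curve over a cubic field $K$. Then $E(K)_{\tors}$ is one of the $26$ groups
\[
\zZ N\quad(N=1,\dots,16,18,20,21),\qquad \zZ2\oplus\zZ{2n}\quad(n=1,\dots,7).
\]
Each of these except $\zZ{21}$ occurs for infinitely many $\overline\Q$-isomorphism classes. The group $\zZ{21}$ occurs for exactly one pair $(K,E)$ up to isomorphism, namely the curve \textup{162b1},
\[
E_0\colon y^2+xy+y=x^3-x^2-5x+5,
\]
over $K_0=\Q(\zeta_9)^+=\Q(\alpha)$, where $\alpha^3-3\alpha+1=0$. The point $(1-2\alpha,2-2\alpha)$ has order $21$.
\end{thmx}

The point is printed in \cite{DEHMZ} as $(2\alpha-3,2\alpha-2)$. That expression is correct after $\alpha$ is replaced by $2-\alpha$, and it is then the point above.

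\begin{remark}[The cases to be treated]\label{rem:cases}
As $K$ has a real embedding, $E(K)_{\tors}$ is cyclic or of the form $\zZ2\oplus\zZ{2n}$. Suppose that it is not in $\Phi$. If its exponent lies in $S=\{1,\dots,16,18,20\}$, then it is $\zZ2\oplus\zZ{2n}$ with $n=8,9,10$. Otherwise let $N$ be the least divisor of the exponent outside $S$, and $\ell$ the least prime factor of $N$. Then $N/\ell\in S$, and Theorem \ref{thm:parent} leaves
\[
N=22,24,26,28,30,32,36,40;\quad 21,27,33,39,45;\quad 25,35,55,65;\quad 49,77,91;\quad 121,143;\quad 169.
\]
If $P$ has order $4n$, then $(E/\dm{2nP})(K)$ contains $\zZ2\oplus\zZ{2n}$, so we may discard $32$, $36$ and $40$. It therefore suffices to show that no group in Table \ref{table} embeds in any $E(K)$, except for $\zZ{21}=E_0(K_0)_{\tors}$.
\end{remark}

\subsection{Strategy}
To each group we attach one prime $p\in\{2,3\}$. We show that a cubic point $D$ on the modular curve is not congruent modulo $p$ to any other effective rational divisor. On the other hand, the Hasse bound usually forces $D$ to be congruent to a sum of cusps. When that sum is rational, we have a contradiction. When it is not, it is usually preserved by a diamond operator. Then $D$ is preserved too, and it gives a rational point of $X_0(N)$. Only $X_1(2,16)$ and $X_1(24)$ need more, and each is a double cover of an elliptic curve with four rational points.

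\subsection{Relation to earlier work}
Comparing a point with the cusps modulo $p$ is the method of Mazur \cite{Maz78} and Kamienny \cite{Kam}. For Jacobians of rank $0$ and primes of good reduction, criteria of this kind are in Bruin--Najman \cite{BN}, in \cite[\S5.1]{DEHMZ}, and in Derickx--Najman \cite[Proposition 5.2]{DN}. The operator $\dm b-1$ of Section \ref{sec:positive} comes from \cite[Proposition 4.3]{DN}, and its use at the prime $2$ from Najman \cite{Naj5,Naj6}. These papers already give short treatments of several odd levels, including $45$ and $121$.

The usual obstacle at $2$ is that reduction can kill points of order $2$. The preprint \cite[Theorem 1.6]{RT} rules out such points on $J_1(N)$ by combining the unbounded denominators theorem with Wohlfahrt's theorem. Theorem \ref{thm:inj} uses the same idea, for which we claim no priority. We prove it in full, in a form that allows bad reduction and non-cyclic groups.

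As far as we know, all earlier proofs for the levels $21$, $24$, $26$, $28$, $30$, $(2,16)$ and $(2,18)$ rely on machine computations with the curves or their Jacobians. We remove these by reducing modulo $2$ at even level, by matching Frobenius with a diamond operator, by counting cusps at level $21$, and by the two short arguments of \S\ref{ss:216} and \S\ref{ss:24}.

\subsection{Outline of paper}
Section \ref{sec:background} describes the cusps, and Section \ref{sec:ranks} quotes the facts on ranks. Section \ref{sec:torsion} proves that reduction is injective on torsion. Section \ref{sec:methods} lists the possible reductions of a cubic point. Sections \ref{sec:zero} and \ref{sec:positive} finish the proof.

\subsection{Conventions}
Throughout, $G$ is a group from Table \ref{table}, where $N$ stands for $\zZ N$ and $(2,2n)$ for $\zZ2\oplus\zZ{2n}$. We write $X/\Q$ for the curve $X_1(N)$ or $X_1(2,2n)$, and $J$ for its Jacobian. Away from the cusps, $X$ is the fine moduli space of elliptic curves with an embedding of $G$. A \textsf{cubic point} is a non-cuspidal closed point of degree $3$, viewed as a divisor. By Theorem \ref{thm:mazur}, an embedding $G\hookrightarrow E(K)$ with $K$ cubic gives a cubic point with residue field $K$. When $G$ is cyclic, $P$ denotes the image of $1$.

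\subsection{Comments on computation}
We never determine the group $J(\Q)$, and we use no sieve, modular symbols or formal immersions. Nor do we use the cases settled by Momose, Wang and Bruin--Najman, which \cite{DEHMZ} takes as given. Some quoted results were established with computer help, notably Theorems \ref{thm:parent} and \ref{thm:ranks}; the proof in \cite{DEHMZ} likewise needs Parent's theorem and rank computations. The one deep input that \cite{DEHMZ} does not have is the unbounded denominators theorem, which we apply once.

\begin{table}[ht]
\def\arraystretch{1.25}
\centering\small
\begin{tabular}{|l|c|l|}
\hline
\textsc{Level} & $p$ & \textsc{Method of proof}\\
\hline\hline
$22,25,26,27,30,33,39,45,55,(2,18)$ & $2$ & Cusps (\S\ref{ss:rigid0})\\
$(2,20)$ & $3$ & Cusps (\S\ref{ss:rigid0})\\
$35,49$ & $2$ & Cusps and a diamond operator (\S\ref{ss:rigid0})\\
$28$ & $3$ & Cusps and a diamond operator (\S\ref{ss:rigid0})\\
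$65,77,91,121,143,169$ & $2$ & Cusps and diamond operators (\S\ref{sec:positive})\\
\hline
$21$ & $2$ & Counting cusps (\S\ref{ss:21})\\
$(2,16)$ & $3$ & An elliptic quotient (\S\ref{ss:216})\\
$24$ & $2$ & An elliptic quotient (\S\ref{ss:24})\\
\hline
\end{tabular}
\vspace{.6em}
\caption{The groups $G$ and the prime attached to each.}\label{table}
\end{table}

\section{Background}\label{sec:background}

\subsection{Integral models}
Let $p$ be any prime. Let $\cX'$ be the normalization of the $j$-line $\PP^1_{\Z_p}$ in $X_{\Q_p}$, and let $\cX$ be its minimal desingularization. If $p\nmid\#G$, then $\cX=\cX'$ is the usual smooth model, and the diamond operators act on it.

\begin{definition}
Effective divisors $D,D'$ on $X_{\Q_p}$ are \textsf{congruent modulo $p$}, written $D\equiv D'$, if their closures in $\cX$ cut out the same closed subscheme of $\cX_{\F_p}$.
\end{definition}

The closures are Cartier divisors. Thus $D\equiv D'$ means that their local equations agree modulo $p$ up to units, which can be checked in completed local rings.

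\subsection{Cusps}
Consider triples $(M,\chi,g)$, where $M\subseteq G$ is a subgroup, $\chi\colon M\to\mu_m$ is an isomorphism, and $g$ is a generator of $G/M$. Put $w=\#G/m$, and call $(m,w)$ the \textsf{type} of the triple.

\begin{lemma}\label{lem:cusps}\leavevmode
\begin{enumerate}
\item The geometric cusps of $X$ correspond to these triples modulo $(M,\chi,g)\sim(M,\chi^{-1},-g)$. The Galois group acts through $\chi$, and $\dm a$ sends $(M,\chi,g)$ to $(M,\chi^a,a^{-1}g)$. So a cusp has residue field $\Q(\zeta_m)$ if $w>2$, and $\Q(\zeta_m)^+$ if $w\le2$.
\item The closed cusps of $X_{\Q_p}$ correspond under specialization to the points of $\cX'_{\F_p}$ above $j=\infty$. Let $c$ be one with residue field $F$, and assume that $w$ or the prime-to-$p$ part of $m$ exceeds $2$. Then the completed local ring of $\cX'$ at the specialization of $c$ is $\cO_F[[t]]$, and $c$ is given by $t=0$.
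\end{enumerate}
\end{lemma}

\begin{proof}
This is the standard calculation with the Tate curve over $L=\Frac\Z_p[[q]]$; see \cite[Chapters 8 and 10]{KaMa}. The completed local rings in question are the normalizations of $\Z_p[[q]]$ in the fields of definition of the pairs $\pm\iota$, where $\iota$ runs through the embeddings of $G$ in the Tate curve, up to conjugacy over $L$.

Given $\iota$, let $M$ be the preimage of the roots of unity and let $\chi=\iota|_M$. Choose $g\in G$ such that $\iota(g)$ is represented by an element $t$ with $t^w=\chi(wg)q$. The embeddings with this triple correspond to the $w$ solutions $t$, which are conjugate over $L(\zeta_m)$. The normalization of $\Z_p[[q]]$ in the field of definition of $\iota$ is $\Z_p[\zeta_m][[t]]$.

Passing to $\pm\iota$ changes this ring only if $\iota$ is conjugate to $-\iota$. In that case $w\le2$, and we take invariants under an involution that inverts $\zeta_m$ and multiplies $t$ by a root of unity. Our assumption makes $\Q_p(\zeta_m)/F$ unramified, so by Hilbert 90 a unit multiple of $t$ is invariant. This proves (2). The same calculation over $\Q((q))$ gives (1).
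\end{proof}

When $p$ is the prime in Table \ref{table}, every cusp satisfies the assumption in (2), so $\cX=\cX'$ near the cusps.

\subsection{Diamond operators}
By Mazur \cite{Maz78} and Kenku \cite{Ken}, $X_0(N)$ has a non-cuspidal rational point only if $N\le19$ or $N\in\{21,25,27,37,43,67,163\}$.

\begin{lemma}\label{lem:diamond}
Let $N\ne21,25,27$ be a level in Table \ref{table}, and let $D$ be a cubic point of $X_1(N)$. If $a\not\equiv\pm1\pmod N$, then $\dm aD\ne D$.
\end{lemma}

\begin{proof}
An elliptic curve over a cubic field has no automorphisms over that field other than $\pm1$. Hence $\dm a$ fixes none of the three geometric points of $D$. If it preserved $D$, it would permute them cyclically, and their common image in $X_0(N)$ would be a non-cuspidal rational point.
\end{proof}

\section{Ranks of modular Jacobians}\label{sec:ranks}

We quote the following.

\begin{theorem}\label{thm:ranks}
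Let $G$ be a group in Table \ref{table}.
\begin{enumerate}
\item The group $J(\Q)$ is finite unless $G=\zZ N$ with $N\in\{65,77,91,121,143,169\}$.
\item For these six levels, $(\dm b-1)J(\Q)$ is finite, where $b=67$ if $N=143$ and $b=3$ otherwise.
\end{enumerate}
\end{theorem}

Part (1) predates \cite{DEHMZ}. It is \cite[Theorem 4.1]{DS} for $N\le36$ and for the non-cyclic groups, and \cite[Lemma 1]{DvH} for $N=39,45,49,55$.

For (2), recall that $J_1(N)$ is isogenous to a product of abelian varieties $A_f$ attached to newforms $f$ of level dividing $N$. The operator $\dm b$ acts on $A_f$ through the character of $f$, and $A_f(\Q)$ is finite if $L(f,1)\neq0$ by Kato \cite[Corollary 14.3]{Kato}. By the tables \cite{LMFDB}, the character of every such $f$ with $L(f,1)=0$ is trivial at $b$. This is recorded in \cite[\S2.1]{DN} for $65$, in \cite[\S4.2]{Naj6} for $77$, and in \cite[\S4.1]{Naj5}, following \cite{DN}, for the other four levels.

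\section{Reduction of rational torsion on modular Jacobians}\label{sec:torsion}

In this section $p$ is any prime. We use three results.
\begin{itemize}
\item (Raynaud \cite[Th\'eor\`eme 7.2.1]{Ray}, \cite[Theorem 9.5/4]{BLR}.) Since $\cX$ is regular and has a section, $H^0(\cX_{\Z/p^k\Z},\cO)=\Z/p^k\Z$ for all $k$, and $\operatorname{Pic}^0_{\cX/\Z_p}$ is the identity component of the N\'eron model of $J$.
\item (Calegari--Dimitrov--Tang \cite[Theorem 1.0.1]{CDT}.) Suppose that a modular form of integral weight for a finite index subgroup of $\SL_2(\Z)$ is holomorphic on the upper half plane, is meromorphic at the cusps, and has expansion in $\Z[[q^{1/n}]]$. Then it is modular for a congruence subgroup.
\item (Wohlfahrt \cite[Theorem 2]{Woh}.) A congruence subgroup containing $-1$ and all $\SL_2(\Z)$-conjugates of $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ contains $\Gamma(n)$.
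\end{itemize}

\begin{theorem}\label{thm:inj}
Let $D,D'$ be effective $\Q$-rational divisors on $X$ that are congruent modulo $p$. If the class of $D-D'$ is torsion, then it is zero.
\end{theorem}

\begin{proof}
The closure of $D-D'$ defines a line bundle on $\cX$ that is trivial on $\cX_{\F_p}$. So its class lies in the kernel of reduction of the N\'eron model. This kernel is the group of points of a formal group over $\Z_p$; it is pro-$p$, and torsion-free if $p$ is odd. Thus, if the theorem fails, then $p=2$ and some power $\cL$ of our line bundle has order exactly $2$. Represent its generic fiber by a $\Q$-rational divisor $Z$, and choose $f\in\Q(X)$ with $\ddiv f=2Z$. Multiplying $f$ by the square of a polynomial in $j$, we may assume that $f$ is integral over $\Z[j]$. We will show that $f$ is a square in $\C(X)$, a contradiction.

Write $G=M\oplus\zZ n$ with $m=\#M\le2$, where $n$ is the exponent of $G$. This gives a rational cusp with parameter $t=q^{1/n}$. Lemma \ref{lem:cusps}(2) applies to it at every prime, so $f\in\Z((t))$.

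\emph{Step 1: for every prime $\ell$, the function $f$ is a constant times a square in $\Frac\Z_\ell[[t]]$.}
The ring $\Z_\ell[[t]]$ is factorial, and $f$ has even order at each of its height one primes other than $(\ell)$. For odd $\ell$ this suffices, because every element of $1+t\Z_\ell[[t]]$ is a square.

Let $\ell=2$. Lifting a trivialization of $\cL$ on the special fiber, we obtain transition functions $g_{ik}\equiv1\pmod2$ on an open cover of $\cX$. As $\cL^2$ is trivial, $g_{ik}^2=u_i/u_k$ for units $u_i$. Now $g_{ik}^2\equiv1\pmod4$, so the $u_i$ glue to a unit on $\cX_{\Z/4\Z}$, which must be $\pm1$. We may therefore write $u_i=1+4a_i$. The equations $s_i^2-s_i=a_i$, glued by $2s_i-1=g_{ik}(2s_k-1)$, define an \'etale double cover of $\cX$. Generically it is obtained by adjoining $\sqrt{u_i}$, that is, the square root of a constant multiple of $f$. Every finite \'etale algebra over $\Z_2[[t]]$ comes from $\Z_2$, and the claim follows.

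\emph{Step 2: a square root of $f$ has bounded denominators.}
Let $c$ be the leading coefficient of $f$, and let $s=\sqrt{f/c}\in\Q((t))$. For $\ell\nmid2c$ the coefficients of $s$ are $\ell$-integral. For every $\ell$, Step 1 gives $s\in\Frac\Z_\ell[[t]]$. Hence $s$ lies in the normal ring $\Z_\ell[[t]][1/\ell t]$, which contains $s^2$. So the denominators of $s$ are bounded.

\emph{Step 3: $s$ is a function on $X$.}
Put $t=e^{2\pi i\tau/n}$. Then $X(\C)$ is the modular curve of the group $\Gamma$ generated by $-1$, $\Gamma(n)$ and $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$. Since $f$ has even order everywhere and poles only at cusps, $s$ is holomorphic on the upper half plane. Its stabilizer $\Gamma'\subseteq\Gamma$ has index at most $2$. It contains $-1$, and it contains every unipotent element of $\Gamma$ because $f$ has even order at the cusps. Apply the theorem of Calegari--Dimitrov--Tang to an integer multiple of $s\Delta^k$, with $k$ large. It shows that $\Gamma'$ is a congruence subgroup. By Wohlfahrt's theorem $\Gamma'\supseteq\Gamma(n)$, and so $\Gamma'=\Gamma$.
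\end{proof}

\section{A method for determining cubic points}\label{sec:methods}

From now on $p$ is the prime attached to $G$ in Table \ref{table}. In this section $G\neq\zZ2\oplus\zZ{16}$, and $D$ is a cubic point of $X$, with elliptic curve $E/K$.

\begin{lemma}\label{lem:local}
Suppose that $j(E)$ is integral at a prime $\pp\mid p$ of $K$. Then $p$ is inert in $K$, the curve $E$ has good reduction $\widetilde E$ at $\pp$, and one of the following holds:
\begin{itemize}
\item $N=28$, and $P$ generates $\widetilde E(\F_{27})$;
\item $N=24$, and $12P$ reduces to the origin.
\end{itemize}
\end{lemma}

\begin{proof}
The reduction is good or additive. Let $e=\ord_\pp(p)\le3$, let $n'$ be the prime-to-$p$ part of $\#G$, and let $z$ be the parameter of the formal group of a minimal equation, with coefficients $a_i$.

Suppose that the reduction is additive. Then $n'$ divides the order of the component group, which is at most $4$. So $N=24$ and that order is $3$. Hence $3P$ reduces into $\mathbb G_a$, and $6P$ lies in the formal group. We may assume that all $a_i$ lie in $\pp$, so that $[2](z)\in2z+\pp z^2\cO_\pp[[z]]$. Then $\ord_\pp z(12P)\ge\min(e+1,3)\ge e$. For non-zero $z$ of valuation at least $e$, the term $2z$ strictly dominates in $[2](z)$. This gives $24P\ne0$, which is absurd.

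So the reduction is good, and $n'$ divides $h=\#\widetilde E(\F_\pp)$. The Hasse bound gives $h\le5,9,14$ over $\F_2,\F_4,\F_8$, and $h\le7,16,38$ over $\F_3,\F_9,\F_{27}$. This excludes odd $N$ and the level $(2,20)$, and it proves the claim for $28$.

At the levels $22$, $26$, $30$ and $(2,18)$ we have $n'\ge9$. Then $\F_\pp\ne\F_2$, so $e=1$, and $h=n'$ is odd. Hence $a_1\in\pp$, and a point of order $2$ in $G$ lies in the formal group. This is impossible, since $[2](z)=2z-a_1z^2+\cdots$ has valuation exactly $1+\ord_\pp z$.

Let $N=24$. A point of order $2^k$ in the formal group requires $2^{k-1}\le e$ \cite[Theorem IV.6.1]{Sil}. So the reduction of $P$ has order at least $6$. Then $\F_\pp\neq\F_2$, whence $e=1$ and the order is at least $12$. It is therefore exactly $12$, and $\F_\pp=\F_8$.
\end{proof}

\begin{proposition}\label{prop:list}
One of the following holds.
\begin{enumerate}
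\item $D\equiv C$ for an effective $\Q$-rational cuspidal divisor $C$ of degree $3$.
\item $N\in\{28,35,49,77,91\}$, and $D\equiv\dm aD$ for some $a\not\equiv\pm1\pmod N$.
\item $N=21$, and $D$ is congruent to one of the two closed cusps of type $(7,3)$ on $X_{\Q_2}$.
\item $N=24$, and $2D\equiv2B+2c$, where $c$ is a rational cusp and $B$ is a quadratic cusp of type $(4,6)$ or $(12,2)$.
\item $N=24$, the prime $2$ is inert in $K$, the curve $E$ has good reduction there, and $12P$ reduces to the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that Lemma \ref{lem:local} applies. For $N=24$ we get (5). For $N=28$, the curve $\widetilde E/\F_{27}$ has trace $0$, so it is supersingular. As it has a point of order $2$, it has an equation $y^2=x^3+a_4x$. Modulo fourth powers $a_4=\pm1$, so $\widetilde E$ descends to $\F_3$. Frobenius then sends the generator $P$ of $\widetilde E(\F_{27})$ to some $aP$, and $a\ne\pm1$ because $P$ is not defined over $\F_9$. This gives (2).

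Otherwise $\ord_\pp j(E)<0$ for every $\pp\mid p$. Write $D=\sum_\pp D_\pp$ over $\Q_p$. By Lemma \ref{lem:cusps}, $D_\pp$ has the same specialization as a closed cusp $c_\pp$ of $X_{\Q_p}$, whose residue field $F$ embeds in $K_\pp$. In $\cO_F[[t]]$, the closure of $D_\pp$ is defined by a distinguished polynomial of degree $d_\pp=[K_\pp:F]$. Consequently
\[
D_\pp\equiv d_\pp c_\pp\qquad\text{if $F/\Q_p$ is unramified.}
\]

We list the types with $[F:\Q_p]\le3$. If $w>2$, then $F=\Q_p(\zeta_m)$. So $m$ divides $4$, $6$ or $14$ when $p=2$, and $m$ divides $8$ or $26$ when $p=3$. If $w\le2$, then $m\ge\#G/2$, and the prime-to-$p$ part of $m$ divides $p^k\pm1$ for some $k\le3$. This happens only at the levels $24$, $28$ and $(2,18)$. Moreover the type $(24,1)$ has $F=\Q_2(\sqrt2,\sqrt3)$, which is too large. Three kinds of cusp remain.

\emph{Inert cusps.} These have $m\mid6$ with $p=2$, or $m\mid4$ with $p=3$, or type $(18,2)$ or $(14,2)$. In each case $p$ is inert in the field of definition of the cusp, so $c_\pp$ is a $\Q$-rational divisor. If every $c_\pp$ is of this kind, then (1) holds with $C=\sum d_\pp c_\pp$.

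\emph{Split cusps.} These have $m=7$ with $N\in\{21,35,49,77,91\}$, or $m=N=28$. Here $F$ is unramified of degree $3$, so $D\equiv c_\pp$. For $N=21$ there are $\varphi(7)\varphi(3)/2=6$ such geometric cusps. They form two closed points over $\Q_2$, which gives (3). For the other levels, Lemma \ref{lem:cusps}(1) shows that $c_\pp$ is preserved by $\dm a$, where
\[
a=3\quad(N=28),\qquad a=8\quad(N=49),\qquad a\equiv2\ (\mathrm{mod}\ 7),\ \ a\equiv1\ (\mathrm{mod}\ N/7)\quad(N=35,77,91).
\]
This gives (2).

\emph{Ramified cusps.} These have $N=24$ and type $(4,6)$ or $(12,2)$, with field $\Q(i)$ or $\Q(\sqrt3)$. Then $B=c_\pp$ is a $\Q$-rational divisor, and $K\otimes\Q_2=F\times\Q_2$. The second factor is congruent to a rational cusp $c$. The equation of $D_\pp$ is $t-t_0$ with $t_0$ in the maximal ideal of $\cO_F$, and $(t-t_0)^2\equiv t^2\pmod2$. This gives (4).
\end{proof}

\begin{definition}
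A curve $X$ from Table \ref{table} is \textsf{rigid} if no cubic point is congruent modulo $p$ to a different effective $\Q$-rational divisor of degree $3$.
\end{definition}

\begin{corollary}\label{cor:rigid}
If $X$ is rigid, then cases (1) and (2) of Proposition \ref{prop:list} do not occur. In particular, a rigid curve of level other than $21$, $24$ and $(2,16)$ has no cubic points.
\end{corollary}

\begin{proof}
In case (1) we would get $D=C$, although $D$ is not cuspidal. In case (2) we would get $D=\dm aD$, contrary to Lemma \ref{lem:diamond}.
\end{proof}

\section{Cubic points when the Jacobian has rank 0}\label{sec:zero}

\subsection{Rigidity --- all but three cases}\label{ss:rigid0}
If $J(\Q)$ is finite, then $X$ is rigid. Indeed, let $D$ be a cubic point and suppose that $D\equiv D'$. Then $D$ and $D'$ are linearly equivalent by Theorem \ref{thm:inj}. If they were distinct they would be disjoint, and $D-D'$ would be the divisor of a function of degree $3$. Theorem \ref{thm:jks} forbids this.

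Corollary \ref{cor:rigid} now disposes of every group in Theorem \ref{thm:ranks}(1) except the following three.

\subsection{Counting cusps --- the case of $X_1(21)$}\label{ss:21}
By rigidity and Proposition \ref{prop:list}(3), there are at most two cubic points. We check that Najman's curve supplies two.

In the coordinates $\xi=x-1$ and $\eta=y+2x-2$, the curve $E_0$ is
\[
\eta^2-3\xi\eta+2\eta=\xi^3,
\]
and $T=(0,0)$ has order $3$. The point $R=(\alpha,-1)$ lies on the curve. The tangent there has slope $3-\alpha-\alpha^2$, which gives $2R=(\alpha^2-2,-1)$. Since $\alpha\mapsto\alpha^2-2$ is an automorphism of $K_0$ of order $3$, we get $8R=R$. So $R$ has order $7$, and $R-T=(-2\alpha,2-6\alpha)$ has order $21$. In the original coordinates this is $(1-2\alpha,2-2\alpha)$. The prime $17$ splits in $K_0$ and is a prime of good reduction. Hence $\#E_0(K_0)_{\tors}\le26$, and $E_0(K_0)_{\tors}\cong\zZ{21}$.

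The twelve generators of this group give six distinct points of $X_1(21)(K_0)$, none of them rational. These must be all the geometric points of degree $3$ outside the cusps. As the moduli space is fine, every pair $(K,E)$ with a point of order $21$ is isomorphic to $(K_0,E_0)$.

\subsection{An elliptic quotient --- the case of $X_1(2,16)$}\label{ss:216}
We first show that $X$ is the curve
\begin{equation}\label{eq:216}
y^2=x^3-x,\qquad z^2=x(x^2+1)(x^2+2x-1).
\end{equation}
Recall the classical halving formula on $\eta^2=\prod_{i=1}^3(\xi-e_i)$: a point with $\xi-e_i=r_i^2$ for all $i$ has a rational half with $\xi-e_i=\prod_{k\ne i}(r_i+r_k)$. Put $(a,b,c)=(1-x^2,-2x,1+x^2)$, so that $a^2+b^2=c^2$, and take $(e_i)=(0,-a^4,-b^4)$. Halving $(0,0)$ gives a point with $(r_i)=(ab,ac,bc)$. Halving again gives a point of order $8$ with
\[
\xi-e_1=ab(a+c)(b+c)=4(1-x)^2y^2,\qquad \xi-e_3=bc(a+b)(a+c)=4z^2,
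\]
which can be halved once more. We obtain a non-constant map from \eqref{eq:216} to $X$. Both curves have genus $5$, so it is an isomorphism.

The elliptic curve $A\colon y^2=x^3-x$ has $A(\Q)=A[2]$. Translation by $(0,0)$ and by $(1,0)$ sends $x$ to $-1/x$ and to $(x+1)/(x-1)$. These substitutions multiply $x(x^2+1)(x^2+2x-1)$ by the squares of $x^{-3}$ and $2y/(x(x-1)^3)$. So all translations by $A(\Q)$ lift to $\Q$-automorphisms of $X$. They permute the cubic points, since no cusp has degree $3$.

Let $D$ be a cubic point, with coordinates $x,y,z\in K$. Then $K=\Q(x)$, because $[K:\Q(x)]$ is a power of $2$. After a translation, the three conjugates of $(x,y)$ sum to zero on $A$. Hence $y=\alpha x+\beta$ with $\alpha,\beta\in\Q$, and $x$ has minimal polynomial
\[
F(T)=T^3-T-(\alpha T+\beta)^2.
\]
The norm of $x$ is $\beta^2$. Evaluating $F$ at $\pm i$ and at $-1\pm\sqrt2$, we find that $x^2+1$ and $x^2+2x-1$ have norms
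\[
N_1=(\alpha^2-\beta^2)^2+(2+2\alpha\beta)^2,\qquad
N_2=\bigl((\alpha+\beta)^2+2\beta^2+2\bigr)^2-8\beta^2(\alpha+\beta)^2.
\]
By \eqref{eq:216}, $N_1N_2$ is a non-zero square.

\emph{We claim that $N_1$ and $N_2$ are both squares.} At an odd prime of $K$ where $x^2+1$ has positive valuation, $x$ and $x^2+2x-1$ are units. So \eqref{eq:216} shows that $x^2+1$ has even valuation at every odd prime. As $N_1>0$, it remains to show that $\ord_2N_1$ or $\ord_2N_2$ is even. The first is even whenever $r=\alpha^2-\beta^2$ and $s=2+2\alpha\beta$ have different valuations. Put $k=\min(\ord_2\alpha,\ord_2\beta)$.
\begin{itemize}
\item If $k<0$ and $\ord_2\alpha\ne\ord_2\beta$, then $\ord_2r=2k<\ord_2s$.
\item If $k<0$ and $\ord_2\alpha=\ord_2\beta$, then $\ord_2s=2k+1<\ord_2r$.
\item If $k\ge0$ and $\alpha\beta$ is even, then $\ord_2s=1\ne\ord_2r$.
\item If $k\ge0$ and $\alpha\beta\equiv1\pmod4$, then $\ord_2s=2<\ord_2r$.
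\item If $k\ge0$ and $\alpha\beta\equiv3\pmod4$, then $4\mid\alpha+\beta$ and $\ord_2N_2=4$.
\end{itemize}
This proves the claim.

Now reduce modulo $3$. If $\alpha$ or $\beta$ is not $3$-integral, then a primitive multiple of $F$ reduces to $\pm(\alpha'T+\beta')^2$, so all roots of $F$ reduce into $\PP^1(\F_3)$. Suppose that both are integral. If exactly one is divisible by $3$, then $N_1\equiv2$. If $\alpha\equiv\beta\not\equiv0$, then $N_2\equiv2$. Both contradict the claim. Hence $\alpha\equiv-\beta$, and $F$ reduces to $T^3-T$ or $(T-1)(T^2+1)$. In every case the reduction of $D$ lies over $x\in\{0,\pm1,\infty,\pm i\}$.

The eight branch points of $x\colon X\to\PP^1$ remain distinct modulo $3$, so \eqref{eq:216} describes the smooth model over $\Z_3$. The fibers over $0,\pm1,\infty$ consist of two rational points each. The fiber over $x^2+1=0$ consists of the two quadratic points $(i,\pm(1-i),0)$, which remain irreducible modulo $3$. So $D$ is congruent to a sum of rational and quadratic points. This contradicts rigidity.

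\subsection{An elliptic quotient --- the case of $X_1(24)$}\label{ss:24}
We first show that $X$ is the double cover $\pi\colon X\to A$ given by
\begin{equation}\label{eq:24}
A\colon y^2=x^3-x^2+x,\qquad z^2=y(1-y)(y-2x+1).
\end{equation}
Since $6P$ has order $4$, we can write $E$ as $\eta^2+\xi\eta=\xi(\xi-\lambda)^2$, with $6P=(\lambda,0)$ and $12P=(0,0)$. This equation has $c_4=1-16\lambda+16\lambda^2$ and $\Delta=\lambda^4(1-16\lambda)$. The functions $r=\xi/(2\eta+\xi)$ and $s=(\xi-\lambda)/(\xi+\lambda)$ put it in Edwards form
\[
(1-r^2)(1-s^2)=16\lambda r^2s^2,
\]
whose small torsion points are described in \cite{BBLP}. Here $6P=(1,0)$, negation changes the sign of $r$, and adding $12P$ changes both signs. The first coordinate of $2(r,s)$ is $2rs/(r^2+s^2)$.

It follows that $3P=(1/\rho,1/\rho)$, where $k=1-\rho^2$ satisfies $k^2=16\lambda$. It also follows that the point $8P=(r,s)$, of order $3$, satisfies $r^2+(1+s)^2=1$. Hence $s^2+(krs/(1+s))^2=1$, and we may define $x$ and $y$ by
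\[
s=\frac{-2x}{x^2+1},\qquad\frac{krs}{1+s}=\frac{x^2-1}{x^2+1},\qquad r=\frac{-2y}{x^2+1}.
\]
Then $y^2=x^3-x^2+x$, and
\begin{equation}\label{eq:k}
k=\frac{(x+1)(x-1)^3}{4xy},\qquad\rho^2=1-k=\frac{(1-y)^3(y-2x+1)}{4y(y-x)^2}.
\end{equation}
The functions $r,s,\rho$ determine $(E,P)$, so they generate $\Q(X)$. This proves \eqref{eq:24}.

The curve $A$ is 24a4 in \cite{Cre}. The group $A(\Q)=\{O,T,\pm U\}$ is cyclic of order $4$, with $T=(0,0)$ and $U=(1,1)$. The operator $\sigma=\dm{13}$ changes the sign of $\rho$ alone, so it is the covering involution of $\pi$. The operator $\dm{17}$ changes the sign of $r$ alone. It therefore induces $(x,y)\mapsto(1/x,-y/x^2)$, which is translation by $T$.

By Corollary \ref{cor:rigid}, we have to exclude cases (4) and (5) of Proposition \ref{prop:list}.

\emph{Case (4).} The lines $y=1$ and $y=2x-1$ cut out divisors $U+B_1$ and $U+B_2$ on $A$, where $B_1$ and $B_2$ are quadratic points with fields $\Q(i)$ and $\Q(\sqrt3)$. So $\pi$ is branched over $A[2]$, $B_1$ and $B_2$. If $R$ denotes the ramification divisor, which has degree $8$, then
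\[
\ddiv z=R+\pi^*(U-5O).
\]
By Lemma \ref{lem:cusps}(1), $\sigma$ fixes both geometric points of $B$. As $A[2]$ is defined over $\Q(\sqrt{-3})$, we have $2B=\pi^*B_i$ for $i=1$ or $2$.

Theorem \ref{thm:inj} gives a function $f$ with divisor $2D-2B-2c$. By Lemma \ref{lem:diamond}, $h=f-f\circ\sigma$ is non-zero. It is anti-invariant under $\sigma$, so it has odd order at every point of $R$. If $\sigma c=c$, then $\ddiv h\ge R-2B-2c$, which is impossible as the right side has degree $2$. Thus $\sigma c\ne c$, and
\[
\ddiv h\ge R-2B-2c-2\sigma c.
\]
The right side has degree $0$, so equality holds. Then $z/h$ is a function on $A$ with divisor $U+B_i+2\pi(c)-5O$. Since $U+B_i\sim3O$, we get $\pi(c)\in A[2]$. So $\pi(c)$ is a branch point, contradicting $\sigma c\ne c$.

\emph{Case (5).} Let $x,y,z\in K$ be the coordinates of $D$. If $x$ is not a unit at $2$, then \eqref{eq:k} gives $\ord_2k<-2$. Then $\ord_2\lambda<-8$ and $\ord_2j(E)=8+\ord_2\lambda<0$, which is false. If $x\equiv1\pmod2$, then $\ord_2k\ge2$. Then $\lambda$ is integral and $c_4$ is a unit, so our Weierstrass equation is minimal. In that case $12P=(0,0)$ does not reduce to the origin, which is also false. Hence $x$ reduces to an element of $\F_8\setminus\F_2$, and $\cO_K\otimes\Z_2=\Z_2[x]$.

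The singular point of $A$ modulo $2$ is $(1,1)$. So the three conjugates of $(x,y)$ have non-singular reduction, and their sum is $O$ or $T$. Replacing $D$ by $\dm{17}D$ if necessary, we may assume that the sum is $O$. Then $y=\alpha x+\beta$ with $\alpha,\beta\in\Z_2$, and
\[
x^3=x^2-x+(\alpha x+\beta)^2.
\]
This cubic has no root in $\F_2$, which forces $\alpha$ and $\beta$ to be odd. Modulo $4$ we now have
\[
y^2\equiv(x+1)^2,\qquad x^3\equiv2x^2+x+1,\qquad x^4\equiv x^2+3x+2,
\]
and therefore
\[
z^2=y\bigl(1-y^2-2x(1-y)\bigr)\equiv(\alpha x+\beta)(x^2+2x)\equiv\beta x^2+(\alpha+2)x+\alpha\pmod4.
\]
In particular $z\equiv x^2+1\pmod2$, so that
\[
z^2\equiv(x^2+1)^2\equiv3x^2+3x+3\pmod4.
\]
Comparing coefficients gives $\alpha+2\equiv3\equiv\alpha\pmod4$, a contradiction.

\section{Cubic points when the Jacobian has positive rank}\label{sec:positive}

Let $N\in\{65,77,91,121,143,169\}$. By Corollary \ref{cor:rigid}, it is enough to prove that $X_1(N)$ is rigid. Abramovich \cite[Theorem 0.1]{Abr} shows that the gonality of the modular curve of a congruence subgroup is at least $7/800$ times its index in $\PSL_2(\Z)$. Here the index is at least $2016$, so the gonality exceeds $6$.

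Let $D$ be a cubic point, and let $D'\equiv D$ be an effective $\Q$-rational divisor of degree $3$. Take $b$ as in Theorem \ref{thm:ranks}(2). The divisors
\[
\dm bD+D'\qquad\text{and}\qquad D+\dm bD'
\]
are congruent modulo $2$, and the class of their difference $(\dm b-1)(D-D')$ is torsion. By Theorem \ref{thm:inj} they are linearly equivalent. As they have degree $6$, they are equal. Since $D$ is irreducible, either $D=\dm bD$ or $D=D'$, and Lemma \ref{lem:diamond} excludes the first possibility. So $X_1(N)$ is rigid.

Every group in Table \ref{table} has now been treated. By Remark \ref{rem:cases} and Theorem \ref{thm:jks}, this proves Theorem \ref{thm:main}. \qed

\end{document}
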